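\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Real-rootedness for Interval Subdivisions]{A Short Proof of Real-rootedness for Interval Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anwar and Nazir proved that the interval subdivision $\Int(\Delta)$ has a real-rooted $h$-polynomial whenever the $h$-vector of the simplicial complex $\Delta$ is non-negative. We give a short self-contained proof, based on a count of multichains and the Gauss--Lucas theorem. The same argument applies to the barycentric and $r$-colored barycentric subdivisions.
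\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of a theorem of Anwar and Nazir \cite{AN} on the roots of $h$-polynomials of interval subdivisions. Let $\Delta$ be a finite simplicial complex of dimension $d-1\geq 0$. Consider the intervals $[A,B]$ with $\emptyset\neq A\subseteq B\in\Delta$, where $[A,B]\subseteq[A',B']$ means $A'\subseteq A\subseteq B\subseteq B'$. The chains of such intervals are the faces of the \emph{interval subdivision} $\Int(\Delta)$ of Walker \cite{Wal}, which again has dimension $d-1$. The theorem \cite[Theorem 4.1]{AN} asserts that a non-negative $h$-vector for $\Delta$ forces the $h$-polynomial of $\Int(\Delta)$ to be real-rooted, log-concave and unimodal. It is the analogue of a theorem of Brenti and Welker \cite{BW} on barycentric subdivisions.

Several proofs are known. The original one describes the $h$-vector transformation by descents of signed permutations, derives recurrences, and applies a theorem of Savage and Visontai \cite{SV} on compatible polynomials. Other proofs by interlacing recurrences go through cubical complexes \cite[Section 3]{Acub} or uniform triangulations \cite{AT}. The shortest one we know is due to Athanasiadis \cite[Proposition 7.5]{Aunif}; compare \cite[Corollary 4.7]{AN}. It identifies the face numbers of $\Int(\Delta)$ with those of the second edgewise subdivision of the barycentric subdivision, and then quotes two theorems. The first is that of Brenti and Welker, which rests on the work of Br\"and\'en \cite[Section 4]{Bra}. The second is that edgewise subdivision preserves the property of having only real non-positive roots.

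Our proof quotes neither theorem, and it needs no permutation statistics and no theory of interlacing or compatible polynomials. We divide the $h$-polynomial by a fixed rational function and obtain a difference of two sums. On the upper half-plane, the first sum has negative imaginary part and the second has non-negative imaginary part, so they are never equal.

The closest earlier work is that of Br\"and\'en. Lemma \ref{mult} below is a half-plane version of a case of \cite[Lemma 4.4]{Bra}, and identity \eqref{shift} is \cite[Lemma 4.5]{Bra} in another variable. Lemma \ref{ratio} is the analytic form of a case of \cite[Theorem 4.6]{Bra}, which is proved there by chaining together interlacing relations. Expressing interlacing as non-vanishing on a half-plane is a standard device; see \cite[Section 2]{Wag}. The series in Lemma \ref{count} appears in \cite[Theorem 1.3]{AT}. Our contribution is the direct proof of Lemma \ref{ratio}, which reduces every pair of indices to one linear factor, and the quotient \eqref{rho}, which removes the edgewise step.

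Section 2 computes the $h$-polynomial of $\Int(\Delta)$ from the $h$-vector of $\Delta$. Section 3 proves the main result, Theorem \ref{main}, and then recovers the Charney--Davis inequality of \cite{AN} as Corollary \ref{CD}.

\section{The $h$-polynomial Transformation}

We write $f_{l-1}(\Delta)$ for the number of faces of $\Delta$ with $l$ vertices. The \emph{$h$-polynomial} and the \emph{$h$-vector} of $\Delta$ are defined by
\[
h(\Delta,t)=\sum_{i=0}^{d}h_i(\Delta)t^i=\sum_{l=0}^{d}f_{l-1}(\Delta)\,t^l(1-t)^{d-l}.
\]
Substituting $t=x/(x+1)$ gives
\begin{equation}\label{F}
F(x):=\sum_{l=0}^{d}f_{l-1}(\Delta)\,x^l=\sum_{i=0}^{d}h_i(\Delta)\,x^i(x+1)^{d-i}.
\end{equation}
For $P\in\mathbb{C}[x]$, let
\[
S(P):=\sum_{m\geq0}P(m)\,t^m.
\]
The polynomials $\binom{x+k}{k}$, $k\geq 0$, form a basis of $\mathbb{C}[x]$, and $S$ sends them to $(1-t)^{-k-1}$. Hence $S(P)$ is a polynomial in $1/(1-t)$ without constant term, and we regard it as a rational function of $t$. Shifting the index of summation gives
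\begin{equation}\label{shift}
S(x^k)=t\,S\big((x+1)^k\big)\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{count}
We have
\[
\frac{h(\Int(\Delta),t)}{(1-t)^d}=S\big(F(2x)\big)-t\,S\big(F(2x+1)\big).
\]
\end{lemma}

\begin{proof}
The left side is the sum of $(t+t^2+\cdots)^{|C|}$ over all faces $C$ of $\Int(\Delta)$. Its constant term is $1=F(0)$. For $m\geq1$, its coefficient of $t^m$ counts the multichains $[A_1,B_1]\subseteq\cdots\subseteq[A_m,B_m]$, that is, the sequences of faces
\[
\emptyset\neq A_m\subseteq\cdots\subseteq A_1\subseteq B_1\subseteq\cdots\subseteq B_m.
\]
There are $F(n)$ weakly increasing sequences of $n\geq1$ faces of $\Delta$: choose the last face and, for each of its vertices, the position where that vertex first appears. Of the $F(2m)$ sequences of length $2m$, exactly $F(2m-1)$ begin with $\emptyset$. So the coefficient is $F(2m)-F(2m-1)$, as on the right side.
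\end{proof}

Now put
\[
G_j:=S\big(x^j(x+1)^{d-j}\big)\qquad(0\leq j\leq d).
\]
By \eqref{shift}, $G_d=tG_0$.

\begin{theorem}\label{trans}
If the $h$-vector of $\Delta$ is non-negative, then there are numbers $a_j,b_j\geq0$, with $a_0=1$, such that
\begin{equation}\label{diff}
\frac{h(\Int(\Delta),t)}{(1-t)^d}=\sum_{j=0}^{d}a_jG_j-t\sum_{j=0}^{d}b_jG_j.
\end{equation}
\end{theorem}

\begin{proof}
Each of $2x$, $2x+1$ and $2x+2$ is a non-negative linear combination of $x$ and $x+1$. Hence, by \eqref{F},
\[
F(2x)=\sum_{j=0}^{d}a_jx^j(x+1)^{d-j},\qquad F(2x+1)=\sum_{j=0}^{d}b_jx^j(x+1)^{d-j}
\]
with $a_j,b_j\geq0$. Setting $x=0$ gives $a_0=1$. Now apply Lemma \ref{count}.
\end{proof}

\begin{example}
For the $2$-simplex, $F(x)=(x+1)^3$, so $(a_j)=(1,3,3,1)$ and $(b_j)=(8,0,0,0)$. Over the denominator $(1-t)^4$, the numerators of $G_0,\ldots,G_3$ are
\[
1+4t+t^2,\qquad 4t+2t^2,\qquad 2t+4t^2,\qquad t+4t^2+t^3.
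\]
The right side of \eqref{diff} has numerator $1+15t-9t^2-7t^3$, and dividing by $1-t$ gives $h(\Int(\Delta),t)=1+16t+7t^2$.
\end{example}

\section{Real-rootedness of the $h$-polynomial}

A polynomial $\sum c_it^i$ is \emph{log-concave} if $c_i^2\geq c_{i-1}c_{i+1}$ for all $i\geq1$, and \emph{unimodal} if its coefficients weakly increase up to some index and weakly decrease afterwards. We can now state the theorem of Anwar and Nazir.

\begin{theorem}\label{main}
Suppose that $h_i(\Delta)\geq0$ for $0\leq i\leq d$. Then all roots of $h(\Int(\Delta),t)$ are real and negative. Consequently, this polynomial is log-concave and unimodal.
\end{theorem}

Let $\HH=\{z\in\mathbb{C}:\im z>0\}$. We use the Gauss--Lucas theorem in the following form: if a non-constant polynomial $p\in\mathbb{C}[z]$ has no zeros in $\HH$, then neither does $p'$. Indeed, if $z_1,z_2,\ldots$ are the zeros of $p$, then every term of $p'(z)/p(z)=\sum_k1/(z-z_k)$ has negative imaginary part for $z\in\HH$.

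\begin{lemma}\label{mult}
Let $P\in\mathbb{C}[x]$. If $S(P)$ has no zeros in $\HH$, then neither $S(xP)$ nor $S((x+1)P)$ has a zero in $\HH$.
\end{lemma}

\begin{proof}
The change of variable $s=1/(1-t)$ maps $\HH$ onto itself, and $\frac{d}{dt}=s^2\frac{d}{ds}$. Write $S(P)=s\,q(s)$, where $q$ is a non-zero polynomial without zeros in $\HH$. Then $tS(P)=(s-1)q(s)$, and
\begin{align*}
S(xP)&=t\,\frac{d}{dt}S(P)=s(s-1)\,\frac{d}{ds}\big(s\,q(s)\big),\\
S\big((x+1)P\big)&=\frac{d}{dt}\big(tS(P)\big)=s^2\,\frac{d}{ds}\big((s-1)q(s)\big).
\end{align*}
By the Gauss--Lucas theorem, the two derivatives on the right have no zeros in $\HH$.
\end{proof}

\begin{lemma}\label{ratio}
Let $t\in\HH$. Then no $G_j(t)$ is zero, and
\[
\im\frac{G_j(t)}{G_i(t)}>0\qquad\text{for }0\leq i<j\leq d.
\]
\end{lemma}

\begin{proof}
Since $S(1)=1/(1-t)$, Lemma \ref{mult} shows that no $S(x^u(x+1)^v)$ with $u,v\geq0$ has a zero in $\HH$. This gives the first claim. Now let $k=j-i$ and let $\lambda\in\mathbb{C}$ with $\im\lambda\leq0$. By \eqref{shift},
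\[
S\big(x^k-\lambda(x+1)^k\big)=(t-\lambda)\,S\big((x+1)^k\big),
\]
which has no zeros in $\HH$. Multiply $x^k-\lambda(x+1)^k$ by $x^i(x+1)^{d-j}$, one linear factor at a time. By Lemma \ref{mult}, the resulting function $G_j-\lambda G_i$ has no zeros in $\HH$. Thus $G_j/G_i$ takes no value $\lambda$ with $\im\lambda\leq0$ on $\HH$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Write $h(t)=h(\Int(\Delta),t)$. Dividing \eqref{diff} by $G_d=tG_0$ gives
\begin{equation}\label{rho}
\rho(t):=\frac{h(t)}{(1-t)^d\,G_d}=\sum_{j=0}^{d}a_j\frac{G_j}{G_d}-\sum_{j=0}^{d}b_j\frac{G_j}{G_0}.
\end{equation}
Let $t\in\HH$. By Lemma \ref{ratio}, each $G_j/G_d$ has imaginary part at most $0$, strictly so for $j=0$, and each $G_j/G_0$ has imaginary part at least $0$. Since $a_j,b_j\geq0$ and $a_0=1$, we get $\im\rho(t)<0$. So $h$ has no roots in $\HH$. Its coefficients are real, and therefore all its roots are real.

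It remains to find the sign of the roots. By Euler's identity \cite[Proposition 1.4.4]{Sta}, $G_0=A_d(t)/(1-t)^{d+1}$, where the Eulerian polynomial $A_d(t)$ has positive coefficients. Hence $\rho(t)=(1-t)h(t)/(tA_d(t))$ has no pole on $(0,\infty)$, and there
\[
\rho'(t)=\lim_{\varepsilon\to0^+}\frac{\im\rho(t+\varepsilon\sqrt{-1})}{\varepsilon}\leq0.
\]
As $\rho$ is a non-constant rational function, it is strictly decreasing on $(0,\infty)$, so $t=1$ is its only positive zero. Also $h(0)=1$ and $h(1)=f_{d-1}(\Int(\Delta))>0$. Thus all roots of $h$ are negative, and its coefficients are positive up to its degree. They are log-concave by Newton's inequalities, and hence unimodal.\hfill$\square$

\medskip

Call the $h$-vector \emph{reciprocal} if $h_i(\Delta)=h_{d-i}(\Delta)$ for all $i$. For completeness, we derive the Charney--Davis inequality of \cite{AN}. The pairing of roots at the end of the proof is the one used in \cite{AN,BW}.

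\begin{corollary}\label{CD}
If the $h$-vector of $\Delta$ is non-negative and reciprocal, then
\[
(-1)^{\lfloor d/2\rfloor}h(\Int(\Delta),-1)\geq0.
\]
\end{corollary}

\begin{proof}
By \eqref{F}, $F(-1-x)=(-1)^dF(x)$. So the substitution $x\mapsto-1-x$ exchanges $F(2x)$ and $F(2x+1)$, up to the factor $(-1)^d$. Moreover, replacing $t$ by $1/t$ turns $S(P(x))$ into $-t\,S(P(-1-x))$, as one checks on the basis $\binom{x+k}{k}$. It follows that replacing $t$ by $1/t$ multiplies the right side in Lemma \ref{count} by $(-1)^d$. This means $t^dh(1/t)=h(t)$ for $h(t)=h(\Int(\Delta),t)$.

If $h(-1)\neq0$, then by Theorem \ref{main} the roots of $h$ form $d/2$ pairs $\beta,1/\beta$ with $\beta<-1$. Each pair contributes a factor $(t-\beta)(t-1/\beta)$ of the monic polynomial $h$, and this factor is negative at $t=-1$.
\end{proof}

\begin{remark}
Let $r\geq1$ be an integer. The $h$-polynomial of the $r$-colored barycentric subdivision of $\Delta$ equals
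\[
(1-t)^d\Big(S\big(F(rx)\big)-t\,S\big(F(rx+r-1)\big)\Big);
\]
see \cite[Theorem 1.3]{AT} and the paragraph preceding it. Each of $rx$, $rx+1$, $rx+r-1$ and $rx+r$ is a non-negative linear combination of $x$ and $x+1$. So the proofs of Theorems \ref{trans} and \ref{main} apply without change. This recovers the real-rootedness statement of \cite[Proposition 7.5]{Aunif} and, for $r=1$, that of Brenti and Welker \cite{BW}.
\end{remark}

\end{document}
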